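\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Ec}{\mathfrak{E}_c}
\newcommand{\sm}{\smallsetminus}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]

\begin{document}

\title{The endpoint sets of endpoint rigid smooth fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth fan is endpoint rigid if each of its autohomeomorphisms fixes all of its endpoints. For a space $E$, let $D(E)$ be the set of points at which $E$ is zero-dimensional. We prove that a space $E$ with at least two points is the endpoint set of a smooth fan if and only if it embeds as a closed subset of complete Erd\H{o}s space, and that the fan can be chosen endpoint rigid if and only if, in addition, $D(E)$ has non-compact closure. In particular, every non-compact zero-dimensional Polish space is the endpoint set of an endpoint rigid smooth fan. We also find the exact number of smooth fans with any given endpoint set. These results answer four questions of Hern\'andez-Guti\'errez and Hoehn.
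\end{abstract}


\maketitle

\section{Introduction}

An autohomeomorphism of a smooth fan $X$ permutes the set $E(X)$ of endpoints of $X$, and the permutations that arise in this way give a measure of how homogeneous $X$ is. At one extreme $E(X)$ is a single orbit. This happens for the Cantor fan and the Lelek fan, both of which appear in the classification by Acosta, Hoehn and Pacheco Ju\'arez \cite{AHP} of smooth fans with three orbits. Brian and Gril Rogina \cite{BG} have shown that it happens for uncountably many smooth fans.

The other extreme was studied by Hern\'andez-Guti\'errez and Hoehn \cite{HH}, who call $X$ \emph{endpoint rigid} if all of its autohomeomorphisms fix $E(X)$ pointwise. They built endpoint rigid smooth fans whose endpoint sets are the natural numbers, the irrationals, and the product of the Cantor set with the natural numbers. They obtained more examples by adjoining one of these three spaces to a given endpoint set, and by taking sums. They also found two obstructions: the endpoint set of such a fan is neither compact nor homeomorphic to complete Erd\H{o}s space $\Ec$. The second obstruction comes from their theorem that the Lelek fan is the only smooth fan whose endpoint set has no point of zero-dimensionality.

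The endpoint set of any smooth fan embeds as a closed subset of $\Ec$ \cite[Lemma 14]{HH}. Questions 15--18 of \cite{HH} ask the following about a closed subset $E$ of $\Ec$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Must $E$ be the endpoint set of a smooth fan?
\item\label{Q2} If $E$ is neither compact nor homeomorphic to $\Ec$, must it be the endpoint set of an endpoint rigid smooth fan?
\item\label{Q3} Is this so when $E$ is locally compact and non-compact?
\item\label{Q4} If exactly one smooth fan has endpoint set $E$, must $E$ be compact or homeomorphic to $\Ec$?
\end{enumerate}
To our knowledge these questions have remained open. We answer all four. The answer to \ref{Q2} is negative, for a simple reason.

\begin{obs}\label{obs:one point}
The topological sum of $\Ec$ and a point is not the endpoint set of an endpoint rigid smooth fan.
\end{obs}

\begin{proof}
Let $X$ be a subfan of the Cantor fan with this endpoint set. Take two disjoint clopen subsets of the Cantor set, each carrying some legs of $X$ and neither carrying the leg of the isolated endpoint. By the theorem just mentioned, the parts of $X$ over these two sets are Lelek fans. Exchanging them, and fixing the rest of $X$, moves some endpoints.
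\end{proof}

This suggests that endpoint rigidity requires a good supply of points of zero-dimensionality. Write $D(E)$ for the set of such points of $E$. Our main result, Theorem \ref{thm:main}, is that \emph{a space $E$ is the endpoint set of an endpoint rigid smooth fan if and only if $E$ embeds as a closed subset of $\Ec$ and the closure of $D(E)$ in $E$ is not compact}. When this holds there are $\mathfrak{c}$ such fans. It follows that \ref{Q3} has a positive answer, that every non-compact zero-dimensional Polish space occurs, and that the three spaces of \cite{HH} are the only homogeneous spaces that occur.

The fans are constructed in Section \ref{sec:rigid}. The idea of recognizing a leg by the way endpoints accumulate on it is taken from the $\mathcal{K}$-fans of \cite{HH}, as is the tree-like pattern of the construction; the same kind of invariant is used in \cite{BG}. The difference is that we place an entire clopen piece of $E$ at each node of the tree, so that the endpoint set is prescribed in advance. To handle these pieces we prove in Section \ref{sec:endpoint sets} that \ref{Q1} has a positive answer whenever $E$ has at least two points (Theorem \ref{thm:realization}). The closest earlier result is that of Dijkstra and van Mill \cite[Theorem 3.2]{DvM}, who represent closed subsets of $\Ec$ by upper semi-continuous functions with complete domains. For a fan, the domain has to be compact.

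In Section \ref{sec:counting} we count the smooth fans with a given endpoint set $E$. \emph{There is one if $E$ is compact, there are $n+1$ if $E$ is non-compact and $D(E)$ has $n<\omega$ points, and there are $\mathfrak{c}$ otherwise} (Theorem \ref{thm:count}). The case $n=0$, on which the proof relies, is the characterization of the Lelek fan in \cite{HH}. This gives a positive answer to \ref{Q4}.

\section{Preliminaries}

Spaces are separable and metrizable, except for one Banach space of functions in Section \ref{sec:endpoint sets}. We write $\approx$ for homeomorphism, $\sqcup$ for topological sum, and $\omega=\{0,1,2,\ldots\}$. The set $D(E)$ consists of the points of $E$ that have a neighborhood base of clopen sets. If $V$ is clopen in $E$, then $D(V)=D(E)\cap V$. A \emph{cluster point} of a sequence is a limit of a subsequence.

We fix a metric on the Cantor set $C$, with open balls $B(x,\varepsilon)$, and give $C\times[0,\infty)$ the maximum metric. Since $C\approx C\times C$, any compact zero-dimensional space embeds as a nowhere dense subset of any non-empty clopen subset of $C$.

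\subsection{Smooth fans}

We use the conventions of \cite{HH}. A \emph{smooth fan} $X$ is a non-degenerate subcontinuum of the cone over $C$, up to homeomorphism. It is placed so that it is the union of at least two arcs issuing from the cone point $p$ and otherwise disjoint. The point $p$ is the \emph{vertex}, the arcs are the \emph{legs}, and their other ends form the set $E(X)$ of \emph{endpoints}. The arc in $X$ from $x$ to $y$ is written $xy$. A homeomorphism between smooth fans with at least three endpoints preserves the vertex, and so maps legs onto legs, respecting the order from the vertex outwards.

Complete Erd\H{o}s space $\Ec$ consists of the vectors in $\ell^2$ all of whose coordinates lie in $\{0,1,\frac12,\frac13,\ldots\}$. We rely on the following known results.

\begin{thm}\label{thm:known}
\
\begin{enumerate}[label=(\alph*)]
\item\label{k:unique} Up to homeomorphism there is exactly one smooth fan with a dense set of endpoints, the \emph{Lelek fan} \cite{Lelek,Charatonik,BO}.
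\item\label{k:Ec} The endpoint set of the Lelek fan is homeomorphic to $\Ec$ \cite{KOT}, and $D(\Ec)=\emptyset$ \cite{Erdos}.
\item\label{k:orbit} The autohomeomorphisms of the Lelek fan act transitively on its endpoints \cite[Section 3]{AHP}.
\item\label{k:HH} If $X$ is a smooth fan and $D(E(X))=\emptyset$, then $E(X)$ is dense in $X$ \cite[Theorem 19]{HH}.
\item\label{k:closed} The endpoint set of every smooth fan is homeomorphic to a closed subset of $\Ec$ (\cite[Lemma 14]{HH}, from \cite[Theorem 3.2]{DvM}).
\end{enumerate}
\end{thm}

Joining at their vertices a sequence of Lelek fans with diameters tending to $0$ gives a smooth fan with dense endpoints. Hence $\omega\times\Ec\approx\Ec$, and so also $\Ec\sqcup\Ec\approx\Ec$.

\subsection{USC functions}

A function $\varphi\colon Y\to[0,\infty)$ is \emph{upper semi-continuous} (\emph{USC}) if $\{y\colon\varphi(y)\geq t\}$ is closed for all $t$. Put
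\[ G_0^\varphi=\{\langle y,\varphi(y)\rangle\colon \varphi(y)>0\},\qquad L_0^\varphi=\{\langle y,t\rangle\colon 0\leq t\leq\varphi(y)\}. \]
We call $t$ the \emph{height} of $\langle y,t\rangle$, and write $\pi$ for the projection $\langle y,t\rangle\mapsto y$.

Suppose that $Y$ is compact and zero-dimensional and $\varphi$ is USC, and let $F(\varphi)=L_0^\varphi/(Y\times\{0\})$. Points of positive height are identified with their images in $F(\varphi)$. If $G_0^\varphi$ has at least two points, then $F(\varphi)$ is a smooth fan with endpoint set $G_0^\varphi$, and every smooth fan has this form with $Y=C$ \cite[Lemma 3]{HH}. The map $\pi$ is injective on $G_0^\varphi$. Consequently, if $K\subseteq G_0^\varphi$ is compact, then $K$ is zero-dimensional and $\varphi\restriction\pi[K]$ is continuous.

The next lemma will be used twice to make new legs accumulate on a prescribed set.

\begin{lemma}\label{lemma:boxes}
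Let $U\subseteq C$ be clopen, let $K\subseteq U$ be compact and nowhere dense, let $M\subseteq K\times[0,\infty)$ contain a point of positive height, and let $\varepsilon_i>0$ for $i\in\omega$. There are points $q_i=\langle x_i,t_i\rangle\in M$ with $t_i>0$, and pairwise disjoint non-empty clopen sets $U_i\subseteq (U\cap B(x_i,\varepsilon_i))\sm K$, such that each point of $M$ of positive height is a cluster point of $\langle q_i\rangle_{i\in\omega}$.
\end{lemma}

\begin{proof}
Let $\langle q_i\rangle$ list a countable dense subset of $M\cap(K\times(0,\infty))$, with each point repeated infinitely often. Once $U_j$ has been chosen for $j<i$, the set $(U\cap B(x_i,\varepsilon_i))\sm\bigcup_{j<i}U_j$ is an open neighborhood of $x_i$. It contains a non-empty clopen set $U_i$ missing $K$.
\end{proof}

\section{Endpoint rigid fans}\label{sec:rigid}

We begin by attaching a number to each endpoint.

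\begin{defi}
Let $X$ be a smooth fan with vertex $p$ and at least three endpoints. The \emph{trace} of $e\in E(X)$ is $\tau(e)=(\overline{E(X)}\cap pe)\sm\{p,e\}$. The \emph{label} of $e$ is the number of points $y\in\tau(e)$ for which $py\cap\tau(e)$ is finite. We write $E_n(X)$ for the set of endpoints with label $n$.
\end{defi}

\begin{defi}\label{defi:A-fan}
Let $A$ be an infinite set of positive integers. A smooth fan $X$ with vertex $p$ is an \emph{$A$-fan} if:
\begin{enumerate}[label=(\roman*)]
\item\label{A:labels} The set of labels of its endpoints is $A\cup\{0\}$; and
\item\label{A:legs} Each leg contains a point $y\neq p$ every neighborhood of which contains $E_n(X)$ for some $n\in A$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:A-fan rigid}
Every $A$-fan is endpoint rigid. If $A\neq A'$, then no $A$-fan is homeomorphic to an $A'$-fan.
\end{prop}

\begin{proof}
Homeomorphisms preserve labels, which gives the second statement. Let $h$ be an autohomeomorphism of an $A$-fan $X$, let $e\in E(X)$, and take $y\in pe$ as in \ref{A:legs}. If $h(y)\neq y$, then $y$ has a neighborhood $W$ with $h[W]\cap W=\emptyset$. This is impossible, because $W$ contains one of the non-empty invariant sets $E_n(X)$. So $h(y)=y$. Therefore $h$ maps the leg $pe$ to itself, and $h(e)=e$.
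\end{proof}

The building blocks of our $A$-fans will be spaces of the following kind.

\begin{defi}
A non-empty space is \emph{flat} if it is homeomorphic to $G_0^\varphi$ for some USC function $\varphi$ with compact zero-dimensional domain and $\inf\varphi>0$.
\end{defi}

Such a function is bounded. After composing it with an increasing affine map, we may assume that its values lie in any given interval $[a,b]$ with $0<a<b$.

\begin{prop}\label{prop:A-fan exists}
Let $E=\bigsqcup_{n\in\omega}V_n$, where $V_n$ is flat for $n\geq1$, and $V_0\approx G_0^\psi\neq\emptyset$ for some USC function $\psi$ with compact zero-dimensional domain. For each infinite set $A$ of positive integers there is an $A$-fan $X$ with $E(X)\approx E$.
\end{prop}

\begin{proof}
Let $\omega^{<\omega}$ be the set of finite sequences of natural numbers. We write $s^\frown i$ for $s$ followed by $i$, and $s^-$ for $s\neq\emptyset$ with its last term deleted. Reindex the summands as $V_s$, $s\in\omega^{<\omega}$, with $V_\emptyset=V_0$. Fix a bijection $m\colon\omega^{<\omega}\to A\cup\{0\}$ with $m(\emptyset)=0$, and put $\varepsilon_s=2^{-m(s)}$. For any $\delta>0$, only finitely many $s$ satisfy $\varepsilon_s>\delta$.

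For each $s$ we will choose a non-empty clopen set $U_s\subseteq C$, a compact nowhere dense set $K_s\subseteq U_s$, a USC function $\varphi_s\colon K_s\to[0,1]$ such that $G_s=G_0^{\varphi_s}$ is homeomorphic to $V_s$, and a compact set $M_s\subseteq K_s\times[0,1]$. For $s\neq\emptyset$ we will also choose a point $q_s=\langle x_s,t_s\rangle\in M_{s^-}$ with $t_s>0$. The requirements are:
\begin{enumerate}[label=(\arabic*)]
\item\label{r:root} $U_\emptyset=C$ and $M_\emptyset=\{\langle x,t\rangle\colon x\in K_\emptyset,\ 0\leq t\leq\frac12\varphi_\emptyset(x)\}$;
\item\label{r:children} The sets $U_{s^\frown i}$, $i\in\omega$, are pairwise disjoint subsets of $U_s\sm K_s$, and each point of $M_s$ of positive height is a cluster point of $\langle q_{s^\frown i}\rangle_{i\in\omega}$;
\item\label{r:small} If $s\neq\emptyset$, then $U_s\subseteq B(x_s,\varepsilon_s)$ and $(1-\varepsilon_s)t_s\leq\varphi_s\leq t_s$; and
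\item\label{r:marker} If $s\neq\emptyset$, then $M_s=K_s\times S_s$, where $S_s=\{a_1,\ldots,a_{m(s)}\}\cup[a_{m(s)},b]$ for some numbers $0<a_1<\cdots<a_{m(s)}<b<\varepsilon_st_s$.
\end{enumerate}
We obtain $K_\emptyset$ and $\varphi_\emptyset$ by embedding the domain of $\psi$ in $C$ and rescaling $\psi$. Given $U_s$, $K_s$ and $M_s$, Lemma \ref{lemma:boxes} provides the points $q_{s^\frown i}$ and the sets $U_{s^\frown i}$. Flatness of $V_{s^\frown i}$ then provides $K_{s^\frown i}$ and $\varphi_{s^\frown i}$ as in \ref{r:small}, and we choose $M_{s^\frown i}$ as in \ref{r:marker}. This finishes the recursion.

Since $\varepsilon_\emptyset=1$, and $\varepsilon_s\leq\frac12$ for $s\neq\emptyset$, the requirements have two consequences:
\begin{enumerate}[label=(\arabic*),start=5]
\item\label{r:below} If $\langle x,t\rangle\in M_s$ and $t>0$, then $t<\varphi_s(x)$ and $t<\varepsilon_s$; and
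\item\label{r:near} If $s\neq\emptyset$, then every point of $G_s$ is within distance $\varepsilon_s$ of $q_s$.
\end{enumerate}
By \ref{r:children} the sets $K_s$ are pairwise disjoint. Define $\varphi\colon C\to[0,1]$ to be $\varphi_s$ on each $K_s$ and $0$ elsewhere, so that $G_0^\varphi=\bigcup_sG_s$.

\begin{claim}\label{claim:limits}
Suppose that a sequence $\langle e_k\rangle$ in $G_0^\varphi$ converges to $\langle y,t\rangle$, where $t>0$. Then either some $G_s$ contains $e_k$ for infinitely many $k$, or $\langle y,t\rangle\in M_r$ for some $r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:limits}]
If the first alternative fails, we may assume that $e_k\in G_{s_k}$, where the $s_k$ are distinct and non-empty. Then $\varepsilon_{s_k}\to0$, so $q_{s_k}\to\langle y,t\rangle$ by \ref{r:near}. For large $k$, \ref{r:below} gives $\varepsilon_{s_k^-}>t_{s_k}>t/2$. Hence $s_k^-$ takes some value $r$ infinitely often. The corresponding points $q_{s_k}$ lie in the closed set $M_r$, and so does their limit.
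\end{proof}

\begin{claim}\label{claim:usc}
$\varphi$ is USC, and $G_0^\varphi$ is the topological sum of the sets $G_s$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:usc}]
Consider a sequence as in Claim \ref{claim:limits}. In the first alternative, $y\in K_s$ and $t\leq\varphi(y)$, because $K_s$ is closed and $\varphi_s$ is USC. In the second, $t<\varphi(y)$ by \ref{r:below}. Thus $\varphi$ is USC. If the limit belongs to $G_r$, then $t=\varphi(y)$, so the first alternative holds, necessarily with $s=r$. Therefore no sequence in $G_0^\varphi\sm G_r$ converges to a point of $G_r$; that is, $G_r$ is open in $G_0^\varphi$.
\end{proof}

So $X=F(\varphi)$ is a smooth fan with $E(X)\approx E$. By \ref{r:children} and \ref{r:near},
\begin{enumerate}[label=(\arabic*),start=7]
\item\label{r:accumulate} Every neighborhood of a point of $M_s$ of positive height contains $G_{s^\frown i}$ for some $i$.
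\end{enumerate}

\begin{claim}\label{claim:labels}
Every endpoint in $G_s$ has label $m(s)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:labels}]
Let $e=\langle x,\varphi(x)\rangle\in G_s$. By Claim \ref{claim:limits}, \ref{r:accumulate} and the disjointness of the sets $K_r$,
\[ \tau(e)=(M_s\cup\overline{G_s})\cap(\{x\}\times(0,\varphi(x))). \]
If $s=\emptyset$, this contains $\{x\}\times(0,\frac12\varphi(x)]$, and the label is $0$. If $s\neq\emptyset$, it consists of $\{x\}\times S_s$ and possibly some points of height at least $(1-\varepsilon_s)t_s>\max S_s$. The points counted by the label are then those at heights $a_1,\ldots,a_{m(s)}$.
\end{proof}

Thus $E_{m(s)}(X)=G_s$ for all $s$, and \ref{A:labels} of Definition \ref{defi:A-fan} holds. Each leg over $K_s$ contains a point of $M_s$ of positive height, so \ref{A:legs} follows from \ref{r:accumulate}.
\end{proof}

\section{Endpoint sets in smooth fans}\label{sec:endpoint sets}

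To apply Proposition \ref{prop:A-fan exists}, we have to represent pieces of an endpoint set by functions with compact domains. It is not enough to take the subfan spanned by a piece, since that subfan may have additional endpoints. Instead we will change the topology of the domain.

\begin{prop}\label{prop:compact domain}
Let $\lambda\colon C\to[0,\infty)$ be USC, and let $E$ be a non-empty closed subset of $G_0^\lambda$. Then $E\approx G_0^\varphi$ for some USC function $\varphi$ with compact zero-dimensional domain. If the heights of the points of $E$ are bounded away from $0$, then $E$ is flat.
\end{prop}

\begin{proof}
First we find a complete domain; compare \cite[Theorem 3.2]{DvM}. Let $\overline{E}$ be the closure of $E$ in the compact set $L_0^\lambda$. For $x\in\pi[\overline E]$ put $\beta(x)=\max\{t\colon\langle x,t\rangle\in\overline E\}$. Then $\beta$ is USC and $\beta\leq\lambda$. Let
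\[ Z=\{x\in\pi[\overline E]\colon\beta(x)=\lambda(x)\}. \]
The complement of $Z$ in $\pi[\overline E]$ is the union, over rational $r$, of the $F_\sigma$ sets $\{x\colon\beta(x)<r\leq\lambda(x)\}$. So $Z$ is a zero-dimensional Polish space. It contains $\pi[E]$ as a dense subset, and $\lambda$ is positive there. If $x\in Z$ and $\lambda(x)>0$, then $\langle x,\lambda(x)\rangle\in\overline E\cap G_0^\lambda=E$. Hence $E=G_0^{\lambda\restriction Z}$. If all points of $E$ have height at least $a$, then $\lambda=\beta\geq a$ on $Z$.

By \cite[Theorem 7.8]{Kechris} we may identify $Z$ with a closed subset of $\omega^\omega$, and we give it the usual complete metric. A \emph{cylinder} is a non-empty set of the form $\{x\in Z\colon x\text{ extends }s\}$ with $s\in\omega^{<\omega}$. There are countably many cylinders, and they are clopen. For every $n$, each open subset of $Z$ is a disjoint union of cylinders of diameter at most $2^{-n}$.

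The next claim is proved by the Baire category argument familiar from the variational principle of Deville, Godefroy and Zizler \cite{DGZ}.

\begin{claim}\label{claim:strong max}
There is a bounded continuous $g\colon Z\to\mathbb{R}$ such that the USC function $\psi=2^g\cdot(\lambda\restriction Z)$ has the following property. On each cylinder $P$ it attains its maximum at a point $z_P$, and every sequence $\langle x_k\rangle$ in $P$ with $\psi(x_k)\to\psi(z_P)$ converges to $z_P$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:strong max}]
We work in the Banach space of bounded continuous real functions on $Z$. For a cylinder $P$ and $n\in\omega$, let $\mathcal{O}(P,n)$ consist of those $g$ for which some cylinder $Q\subseteq P$ of diameter at most $2^{-n}$ satisfies
\[ \sup_Q 2^g\lambda>\sup_{P\sm Q}2^g\lambda, \]
where a supremum over the empty set is $0$. Both sides depend continuously on $g$, so $\mathcal{O}(P,n)$ is open. To see that it is dense, take any $g$ and any $\delta>0$. The number $c=\sup_P2^g\lambda$ is finite and positive, so there is $x\in P$ with $2^{g(x)+\delta}\lambda(x)>c$. Choose a cylinder $Q\subseteq P$ of diameter at most $2^{-n}$ that contains $x$. Adding $\delta$ to $g$ on $Q$ gives a member of $\mathcal{O}(P,n)$.

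By the Baire category theorem, some $g$ belongs to all the sets $\mathcal{O}(P,n)$. Define $\psi$ using this $g$, and fix $P$. The sets
\[ \{x\in P\colon\psi(x)\geq\sup\nolimits_P\psi-2^{-k}\},\qquad k\in\omega, \]
are non-empty, closed and decreasing. If $Q$ witnesses that $g\in\mathcal{O}(P,n)$, then all but finitely many of them lie in $Q$. So their diameters tend to $0$. By completeness they shrink to a single point, and this point is the required $z_P$.
\end{proof}

The map $\langle x,t\rangle\mapsto\langle x,2^{g(x)}t\rangle$ shows that $E\approx G_0^\psi$.

Next we define families $\mathcal{P}_n$ of pairwise disjoint cylinders. Let $\mathcal{P}_0=\{Z\}$. Given $\mathcal{P}_n$, partition $P\sm\{z_P\}$, for each $P\in\mathcal{P}_n$, into cylinders of diameter at most $2^{-n-1}$ (there are none if $P=\{z_P\}$), and let $\mathcal{P}_{n+1}$ consist of all the cylinders obtained. Put $\mathcal{P}=\bigcup_n\mathcal{P}_n$.

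Call $\mathcal{B}\subseteq\mathcal{P}$ a \emph{path} if $Z\in\mathcal{B}$, no two members of $\mathcal{B}$ are disjoint, and every member of $\mathcal{P}$ that contains a member of $\mathcal{B}$ belongs to $\mathcal{B}$. Let $Y\subseteq\{0,1\}^{\mathcal{P}}$ be the set of paths. Failure to be a path is witnessed by at most two coordinates, so $Y$ is closed. Thus $Y$ is compact, metrizable and zero-dimensional. Define
\[ j\colon Z\to Y,\qquad j(x)=\{P\in\mathcal{P}\colon x\in P\}. \]
This map is continuous because cylinders are clopen. It is also a bijection. Indeed, a path contains exactly one member of $\mathcal{P}_n$ for each $n$ in an initial segment of $\omega$, and nothing else. If it is finite, with smallest member $P$, then its only preimage is $z_P$. If it is infinite, then by completeness its members have exactly one common point, which is its only preimage.

Let $\varphi=\psi\circ j^{-1}\colon Y\to[0,\infty)$.

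\begin{claim}\label{claim:same graph}
$\varphi$ is USC, and $\langle x,t\rangle\mapsto\langle j(x),t\rangle$ is a homeomorphism from $G_0^\psi$ onto $G_0^\varphi$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:same graph}]
The map is a continuous bijection. Suppose that $j(x_k)\to j(x)$. It is enough to show that $\limsup_k\psi(x_k)\leq\psi(x)$, and that $\psi(x_k)\to\psi(x)$ implies $x_k\to x$. Every $P\in j(x)$ contains $x_k$ for all large $k$. If $j(x)$ is infinite, this gives $x_k\to x$, and both statements hold because $\psi$ is USC. If $j(x)$ is finite, with smallest member $P$, then $x=z_P$, and both statements follow from Claim \ref{claim:strong max}.
\end{proof}

Therefore $E\approx G_0^\varphi$. If $\lambda\geq a>0$ on $Z$, then $\inf\varphi>0$ because $g$ is bounded, and $E$ is flat.
\end{proof}

We can now answer \ref{Q1}.

\begin{thm}\label{thm:realization}
A space is homeomorphic to the endpoint set of a smooth fan if and only if it has at least two points and is homeomorphic to a closed subset of $\Ec$.
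\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{thm:known}\ref{k:closed}. For sufficiency, write the Lelek fan as $F(\lambda)$, so that $G_0^\lambda\approx\Ec$, and apply Proposition \ref{prop:compact domain}.
\end{proof}

The next lemma contains the obstructions to endpoint rigidity. Its first part was noted in \cite[Section 4]{HH}.

\begin{lemma}\label{lemma:obstructions}
Let $X=F(\varphi)$ be a smooth fan, where $\varphi$ is USC on $C$, and let $E=E(X)$.
\begin{enumerate}[label=(\alph*)]
\item\label{o:compact} If $E$ is compact, then $X$ is homeomorphic to the cone over $E$.
\item\label{o:Lelek} If $U\subseteq C$ is clopen, meets $\pi[E]$ and misses $\pi[D(E)]$, then $F(\varphi\restriction U)$ is a Lelek fan.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{o:compact}, the map $E\times[0,1]\to X$ sending $\langle\langle x,t\rangle,u\rangle$ to $\langle x,ut\rangle$ induces a continuous bijection from the cone, which is compact, onto $X$. For \ref{o:Lelek}, the set $G_0^{\varphi\restriction U}$ is a non-empty clopen subset of $E$ with no point of zero-dimensionality. In particular it is infinite, and parts \ref{k:HH} and \ref{k:unique} of Theorem \ref{thm:known} apply.
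\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for a space $E$:
\begin{enumerate}[label=(\roman*)]
\item\label{m:one} There is an endpoint rigid smooth fan $X$ with $E(X)\approx E$;
\item\label{m:many} There are $\mathfrak{c}$ pairwise non-homeomorphic such fans; and
\item\label{m:top} $E$ is homeomorphic to a closed subset of $\Ec$, and the closure of $D(E)$ in $E$ is not compact.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly \ref{m:many} implies \ref{m:one}.

Assume \ref{m:top}. By Theorem \ref{thm:known}\ref{k:Ec} we may regard $E$ as a closed subset of $G_0^\lambda$ for a USC function $\lambda$ on $C$. There are distinct points $d_n\in D(E)$, $n\in\omega$, with no cluster point in $E$. Choose pairwise disjoint clopen neighborhoods $V_n$ of $d_n$ in $E$, such that $V_n$ has diameter less than $2^{-n}$ and its points have at least half the height of $d_n$. This family is locally finite in $E$, so $\bigcup_{n\geq1}V_n$ is clopen. Replace $V_0$ by $E\sm\bigcup_{n\geq1}V_n$. Then $E=\bigsqcup_nV_n$, and by Proposition \ref{prop:compact domain} this decomposition satisfies the hypotheses of Proposition \ref{prop:A-fan exists}. Hence $E$ is the endpoint set of an $A$-fan for each of the $\mathfrak{c}$ possible sets $A$. Proposition \ref{prop:A-fan rigid} now gives \ref{m:many}.

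Assume \ref{m:one}, and write $X=F(\varphi)$ and $E=G_0^\varphi$, with $\varphi$ defined on $C$. The first half of \ref{m:top} is Theorem \ref{thm:known}\ref{k:closed}. Suppose that the closure $K$ of $D(E)$ in $E$ is compact.

If $E$ is compact, then it is zero-dimensional and has at least two points, so it has either two isolated points or a clopen copy of $C$. In both cases it has a non-trivial autohomeomorphism, which extends to $X$ by Lemma \ref{lemma:obstructions}\ref{o:compact}.

If $E$ is not compact, then $E\sm K$ is infinite. As $\pi[K]$ is closed, there are disjoint clopen sets $U,U'\subseteq C$ that meet $\pi[E]$ and miss $\pi[K]$. By Lemma \ref{lemma:obstructions}\ref{o:Lelek} there is a homeomorphism $h\colon F(\varphi\restriction U)\to F(\varphi\restriction U')$, and it fixes the vertex. The union of $h$, $h^{-1}$ and the identity on the remaining legs is an autohomeomorphism of $X$ that moves endpoints.

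Both cases contradict endpoint rigidity, so \ref{m:top} holds.
\end{proof}

The counterexamples to \ref{Q2} are therefore exactly the non-compact closed subsets $E$ of $\Ec$ for which $D(E)$ is non-empty and has compact closure. For instance, $\Ec\sqcup C$ is not the endpoint set of an endpoint rigid smooth fan, while $\Ec\sqcup\omega$ is. Part (b) of the next corollary answers \ref{Q3}.

\begin{coro}
\
\begin{enumerate}[label=(\alph*)]
\item A zero-dimensional space is the endpoint set of an endpoint rigid smooth fan if and only if it is Polish and non-compact.
\item Every locally compact, non-compact, closed subset of $\Ec$ is the endpoint set of an endpoint rigid smooth fan.
\item The homogeneous spaces that are endpoint sets of endpoint rigid smooth fans are exactly $\omega$, $C\times\omega$ and the irrationals.
\end{enumerate}
\end{coro}

\begin{proof}
A zero-dimensional Polish space embeds as a closed subset of the irrationals. The irrationals form the endpoint set of a smooth fan \cite[Proposition 7]{HH}, so they embed as a closed subset of $\Ec$. Since $\Ec$ is Polish, (a) follows from Theorem \ref{thm:main}. A locally compact, totally disconnected space is zero-dimensional, which gives (b).

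If $E$ is homogeneous and $D(E)\neq\emptyset$, then $E$ is zero-dimensional. Moreover, $E$ is discrete, or locally compact without isolated points, or nowhere locally compact. So (c) follows from (a) and the classical characterizations of $C$ and of the irrationals \cite[Theorems 7.4 and 7.7]{Kechris}.
\end{proof}

\section{The number of smooth fans with a given endpoint set}\label{sec:counting}

This section is devoted to the following theorem.

\begin{thm}\label{thm:count}
Let $E$ be a closed subset of $\Ec$ with at least two points. Up to homeomorphism, the number of smooth fans $X$ with $E(X)\approx E$ is:
\begin{enumerate}[label=(\roman*)]
\item $1$, if $E$ is compact;
\item $n+1$, if $E$ is not compact and $D(E)$ has exactly $n$ points, where $n\in\omega$; and
\item $\mathfrak{c}$, if $E$ is not compact and $D(E)$ is infinite.
\end{enumerate}
\end{thm}

The compact case follows from Theorem \ref{thm:realization} and Lemma \ref{lemma:obstructions}\ref{o:compact}. The Cantor fan has only $\mathfrak{c}$ closed subsets, so Theorem \ref{thm:main} settles the case in which $D(E)$ has non-compact closure. \emph{Until the end of the proof we assume that $E$ is not compact and that the closure $K$ of $D=D(E)$ in $E$ is compact.} Put $N=E\sm D$.

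\begin{lemma}\label{lemma:normal form}
The set $D$ is open in $E$, and $E\sqcup\Ec\approx E$. Moreover, $E$ can be identified with $G_0^\varphi$, for a USC function $\varphi$ on a compact zero-dimensional space $Y$, in such a way that $\pi[D]$ is open in $Y$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:realization} we may write $E=G_0^\lambda$ with $\lambda$ USC on $C$. By Lemma \ref{lemma:obstructions}\ref{o:Lelek}, each point of the non-empty set $E\sm K$ has a clopen neighborhood that misses $K$ and is homeomorphic to $\Ec$. Hence $E\sqcup\Ec\approx E$.

A flat space is a single point or the endpoint set of a fan whose endpoints are not dense. So it has a point of zero-dimensionality, by Theorem \ref{thm:known}\ref{k:HH} (compare \cite{DvMS}). Let $d\in D$, and let $V$ be a clopen neighborhood of $d$ in $E$ whose heights are bounded away from $0$. By Proposition \ref{prop:compact domain} each non-empty clopen subset of $V$ is flat, and so it meets $D$. In view of the previous paragraph, $V\subseteq K$. Thus $V$ is compact, hence zero-dimensional, and $V\subseteq D$. This shows that $D$ is open.

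Now $N$ is closed and non-empty. Proposition \ref{prop:compact domain} gives a homeomorphism $\langle f_1,f_2\rangle\colon N\to G_0^\psi$, where $\psi$ is USC on a compact zero-dimensional space $Y_0$. The map $f_1$ embeds the compact set $K\cap N$ in $Y_0$. Let $Y$ be obtained by gluing $K$ to $Y_0$ along this embedding, and let $\iota\colon K\to Y$ be the natural embedding. The space $Y$ is compact and metrizable, and it is zero-dimensional as a union of two closed zero-dimensional sets.

Extend $f_2\restriction(K\cap N)$ to a continuous function $u\colon K\to(0,\infty)$. Let $\varphi$ equal $\psi$ on $Y_0$ and $u\circ\iota^{-1}$ on $\iota[K]$. It is USC on each of these two closed sets, hence on $Y$. The maps $\langle f_1,f_2\rangle$ and $\langle\iota,u\rangle$ combine to a bijection $E\to G_0^\varphi$. This bijection takes the closed sets $N$ and $K$ homeomorphically onto closed sets, so it is a homeomorphism. Under it, $\pi[D]=Y\sm Y_0$.
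\end{proof}

Fix $Y$, $\varphi$ and an identification $E=G_0^\varphi$ as in the lemma. We will tell fans apart by means of the following set.

\begin{defi}
Let $X$ be a smooth fan with vertex $p$ and $E(X)\approx E$, and let $N(X)=E(X)\sm D(E(X))$. For $d\in D(E(X))$, let $\kappa(d)$ be the last point of the leg $pd$ that belongs to $\overline{N(X)}\cup\{p\}$. Put
\[ T(X)=\{\kappa(d)\colon d\in D(E(X))\}\sm\{p\}. \]
\end{defi}

Any homeomorphism $X\to X'$ between such fans carries $T(X)$ onto $T(X')$.

\begin{lemma}\label{lemma:attach}
Let $\mu\colon Y\to[0,\infty)$ be USC, with $\mu(y)<\varphi(y)$ whenever $\mu(y)>0$. There is a smooth fan $X_\mu\supseteq F(\varphi)$ such that $E(X_\mu)\approx E$ and
\[ T(X_\mu)=\{\langle y,\mu(y)\rangle\colon y\in\pi[D],\ \mu(y)>0\}. \]
\end{lemma}

\begin{proof}
Since $\pi[D]$ is open in $Y$, the closure of $N$ contains no point of positive height over $\pi[D]$. So if $\mu=0$ we may take $X_\mu=F(\varphi)$.

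Otherwise, embed $Y$ in $C$ as a nowhere dense set. Apply Lemma \ref{lemma:boxes} to $M=L_0^\mu\subseteq Y\times[0,\infty)$, with $U=C$ and $\varepsilon_i=2^{-i}$, to get points $q_i=\langle x_i,t_i\rangle$ and sets $U_i$. Choose USC functions $\lambda_i$ on $U_i$, with maximum $t_i$, such that $F(\lambda_i)$ is a Lelek fan. Let $\Phi$ be the bounded function on $C$ that equals $\varphi$ on $Y$, $\lambda_i$ on $U_i$, and $0$ elsewhere. Put $H_i=G_0^{\lambda_i}$ and $H=\bigcup_iH_i$.

Suppose that points $e_k\in H_{i_k}$, with $i_k\to\infty$, converge to $\langle y,t\rangle$, where $t>0$. A subsequence of $\langle q_{i_k}\rangle$ converges to a point $\langle y,t'\rangle$ of the compact set $L_0^\mu$, and $t\leq t'$. Hence
\begin{equation}\label{eq:below}
y\in Y\quad\text{and}\quad t\leq\mu(y)<\varphi(y). \tag{$*$}
\end{equation}
Every sequence in $G_0^\Phi$ has a subsequence that lies in $E$, or lies in a single $H_i$, or runs through sets $H_{i_k}$ with $i_k\to\infty$. As in Claim \ref{claim:usc}, it follows from \eqref{eq:below} that $\Phi$ is USC and that $G_0^\Phi$ is the topological sum of $E$ and the sets $H_i$. So $X_\mu=F(\Phi)$ satisfies
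\[ E(X_\mu)\approx E\sqcup(\omega\times\Ec)\approx E\quad\text{and}\quad N(X_\mu)=N\cup H. \]

By \eqref{eq:below}, every point of $\overline H$ of positive height over $Y$ lies in $L_0^\mu$. Conversely, $H_i$ has a point within distance $2^{-i}$ of $q_i$, so every point of $L_0^\mu$ of positive height lies in $\overline H$. Together with the first sentence of the proof, this gives the formula for $T(X_\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Suppose first that $D$ is infinite. Choose distinct points $y_i\in\pi[D]$ converging to a point $y\in\pi[K]$ different from all of them. Since $K$ is compact, $\varphi(y_i)\to\varphi(y)>0$. Given a non-empty compact set $S\subseteq(0,1)$, choose a sequence $\langle s_i\rangle$ in $S$ whose set of cluster points is $S$. Let $\mu(y_i)=s_i\varphi(y_i)$, let $\mu(y)=(\max S)\varphi(y)$, and let $\mu=0$ elsewhere. Lemma \ref{lemma:attach} applies to $\mu$, and the set of accumulation points of $T(X_\mu)$ in $X_\mu$ is
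\[ \{\langle y,s\varphi(y)\rangle\colon s\in S\}. \]
This set lies on a single leg. So if two sets $S$ and $S'$ yield homeomorphic fans, there is an increasing homeomorphism $S\to S'$. Fix numbers $0<a_0<b_0<a_1<b_1<\cdots$ converging to $\frac12$, and for $I\subseteq\omega$ let
\[ S_I=\{\tfrac12\}\cup\{a_i\colon i\in\omega\}\cup\bigcup_{i\in I}[a_i,b_i]. \]
An increasing homeomorphism $S_I\to S_{I'}$ matches the components in order, so it exists only when $I=I'$. We obtain $\mathfrak{c}$ different fans.

Now suppose that $D$ has $n<\omega$ points. For $0\leq k\leq n$, let $\mu$ equal $\frac12\varphi$ at $k$ points of $\pi[D]$ and $0$ elsewhere. Then $|T(X_\mu)|=k$, so there are at least $n+1$ fans. Every smooth fan $X$ with $E(X)\approx E$ satisfies $|T(X)|\leq n$, and it remains to show that $k=|T(X)|$ determines $X$.

Let $L=\overline{N(X)}$. By Lemma \ref{lemma:obstructions}\ref{o:Lelek}, the leg of each $e\in N(X)$ lies in a Lelek subfan whose endpoints belong to $N(X)$. So $L$ is the closure of the union of these legs. Hence $L$ is a subcontinuum of $X$ containing the vertex $p$, and it meets every leg of $X$ in an initial segment. It is a smooth fan in which $N(X)\subseteq E(L)$ is dense, so it is a Lelek fan. For $d\in D(E(X))$ we have $\kappa(d)\neq d$, because $N(X)$ is closed in $E(X)$ by Lemma \ref{lemma:normal form}. Also, $\kappa(d)$ is either $p$ or an endpoint of $L$. Thus $X$ is obtained from $L$ by attaching the $n$ arcs $\kappa(d)d$, each by one end: one at each of the $k$ points of $T(X)\subseteq E(L)$, and the other $n-k$ at $p$.

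Let $X'$ be another such fan with $|T(X')|=k$, and let $L'=\overline{N(X')}$. We claim that some homeomorphism $L\to L'$ takes $T(X)$ onto $T(X')$. For $k=0$ this is Theorem \ref{thm:known}\ref{k:unique}. For $k\geq1$, partition $C$ into $k$ clopen sets, each containing exactly one point of $\pi[T(X)]$. This splits $L$ into $k$ subfans that meet only at $p$. Each has dense endpoints and so is a Lelek fan. Split $L'$ in the same way, and match the pieces and their marked endpoints using Theorem \ref{thm:known}\ref{k:unique} and \ref{k:orbit}. This proves the claim. The homeomorphism preserves the vertex, so it extends over the attached arcs to a homeomorphism $X\to X'$.
\end{proof}

By Theorem \ref{thm:known}, the endpoint set $E$ of a smooth fan satisfies $D(E)=\emptyset$ exactly when $E\approx\Ec$. We therefore have the answer to \ref{Q4}.

\begin{coro}
A smooth fan is determined, among smooth fans, by the homeomorphism type of its endpoint set if and only if that set is compact or homeomorphic to $\Ec$; equivalently, if and only if the fan is the cone over a compact zero-dimensional space or is the Lelek fan.
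\end{coro}

\end{document}
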